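\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\conv}[1]{\xrightarrow{\,#1\,}}
\title{Asymptotic majorization with limited communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jensen proved that the rate of exact LOCC conversion between two bipartite pure states is the least ratio of their R\'enyi entropies. That rate presupposes unlimited classical communication. We determine the optimal exact rate for every pair of states and every budget of $c$ bits per copy (Theorem \ref{main}); Jensen's formula is the case of large $c$. At $c=0$ the rate is governed by ratios of R\'enyi varentropies, and every smaller rate is achieved with a total number of bits that does not depend on the number of copies (Theorem \ref{bounded}).
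\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be the Schmidt distributions of two bipartite pure states. By Nielsen's theorem \cite{Nielsen}, exact conversion by LOCC is the majorization relation $P\preceq Q$. Proving a conjecture of Fritz \cite{Fritz}, Jensen \cite{Jensen} found the resulting many-copy rate,
\begin{equation}\label{jensen}
R(P,Q)=\min_{\alpha\in[0,\infty]}\frac{H_\alpha(P)}{H_\alpha(Q)} .
\end{equation}
We ask for the rate $R_c(P,Q)$ when only $cn+o(n)$ bits may be exchanged on $n$ input copies. Put $F_P(\alpha)=\log\sum_iP(i)^\alpha$. Theorem \ref{main} states that
\begin{equation}\label{formula}
R_c(P,Q)=\inf
\frac{\lambda F_P(\alpha)+\mu F_P(\gamma)-F_P(\beta)+c\,\big[\lambda(\alpha-1)_++\mu(\gamma-1)_++(1-\beta)_+\big]}
{\lambda F_Q(\alpha)+\mu F_Q(\gamma)-F_Q(\beta)},
\end{equation}
where $\alpha,\gamma>0$, $\lambda,\mu\ge0$, $\lambda+\mu\ge1$ and $\beta=\lambda\alpha+\mu\gamma$. Throughout, fractions with denominator zero are left out of infima and minima. The parameters for which the square bracket vanishes give back \eqref{jensen}. At the other end of the curve,
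\begin{equation}\label{zero}
R_0(P,Q)=\min\left\{\inf_{\alpha\ge0}\frac{F_P''(\alpha)}{F_Q''(\alpha)},\ \frac{\log m_P}{\log m_Q}\right\},
\end{equation}
where $m_P$ is the multiplicity of the largest entry of $P$. Theorem \ref{bounded} shows that this threshold is abrupt: below it a bounded number of bits suffices, and above it the number of bits must be linear in $n$. Corollary \ref{quantum} adds quantum communication to the trade-off.

The main tools are a one-shot protocol built from a sparse coupling (Proposition \ref{oneshot}) and the construction of a suitable entangled state to be discarded (Lemmas \ref{profile} and \ref{junk}). Jensen's sufficient condition for majorization of high powers is used as an ingredient.

The extensions of \eqref{jensen} in \cite{MPST,FFHT} do not count communication. When a small error is allowed, about $\sqrt n$ bits are sufficient \cite{LP} and, for dilution, necessary \cite{HW,HL}. Conversion with no communication at all is studied in \cite{LOSR}. For exact conversion, lower bounds in terms of $H_\alpha$ and $H_\alpha-H_\beta$ were given in \cite{vDH,HW}; Corollary \ref{concentration} shows that these do not determine the cost. Daftuar and Hayden \cite{DH} describe one-shot feasibility by Horn-type inequalities, and Coudron and Harrow \cite{CH} give protocols whose cost is a constant multiple of an earth mover's distance. The closest result is that of Viesti and Streltsov \cite{VS}, who tie the catalytic communication cost to the largest difference of R\'enyi entropies for states of equal Schmidt rank. Equal ranks leave no room to discard entanglement. In general one has to optimize over the discarded state, and this optimization is what produces \eqref{formula} and \eqref{zero}.

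\section{H\"older defects}

All distributions are finitely supported, and logarithms are to base 2 until Section \ref{secbounded}. We write $P\preceq Q$ if, for every $N$, the $N$ largest entries of $P$ sum to at most as much as those of $Q$. The R\'enyi entropy $H_\alpha(P)=F_P(\alpha)/(1-\alpha)$ is extended continuously to $[0,\infty]$ and is non-increasing in $\alpha$. The uniform distribution on $a$ points is $U_a$, and $\psi_P=\sum_i\sqrt{P(i)}\ket{ii}$, so that $\psi_{U_2}$ is an ebit. We call $P$ trivial if its support is one point.

\begin{definition}
We write $P\conv{K}Q$ if some finite LOCC protocol with at most $K$ possible transcripts turns $\psi_P$ into $\psi_Q$ exactly and with certainty. Messages may go in both directions, and local operations include discarding subsystems. For $c\ge0$, let $R_c(P,Q)$ be the supremum of the $r\ge0$ such that $P^{\otimes n}\conv{K_n}Q^{\otimes\lfloor nr\rfloor}$ for all large $n$, with $\limsup\frac1n\log K_n\le c$.
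\end{definition}

Transcript counts multiply under composition, and $Q\otimes J\conv{1}Q$ for every $J$. Nielsen's theorem says that $P\conv{K}Q$ for some $K$ if and only if $P\preceq Q$. In particular, for non-trivial $P$ there are $n_0$ and $K_0$ with
\begin{equation}\label{ebit}
P^{\otimes n_0}\conv{K_0}U_2 .
\end{equation}

\begin{definition}
A \emph{test} is a tuple $\tau=(\alpha,\gamma,\lambda,\mu)$ with $\alpha,\gamma>0$, $\lambda,\mu\ge0$ and $\lambda+\mu\ge1$. It is \emph{simple} if $\lambda+\mu=1$ or $\mu=0$. With $\beta=\lambda\alpha+\mu\gamma$, the \emph{defect} of $P$ and the \emph{weight} of $\tau$ are
\[
\delta_\tau(P)=\lambda F_P(\alpha)+\mu F_P(\gamma)-F_P(\beta),\qquad
w_\tau=\lambda(\alpha-1)_++\mu(\gamma-1)_++(1-\beta)_+ .
\]
\end{definition}

Write $\|x\|_\alpha=(\sum_ix_i^\alpha)^{1/\alpha}$ for a non-negative vector $x$. Monotonicity of these (quasi-)norms and H\"older's inequality give
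\begin{equation}\label{holder}
\|x\|_\beta\le\|x\|_{\beta/(\lambda+\mu)}\le\|x\|_\alpha^{\lambda\alpha/\beta}\|x\|_\gamma^{\mu\gamma/\beta}.
\end{equation}
Hence $\delta_\tau\ge0$. Defects are additive under tensor products, and $\delta_\tau(U_2)=\lambda+\mu-1$.

\begin{proposition}\label{converse}
If $P\conv{K}Q$, then $\delta_\tau(Q)\le\delta_\tau(P)+w_\tau\log K$ for every test $\tau$.
\end{proposition}

\begin{proof}
Dilate each local operation to an isometry followed by a measurement of the message, and keep all discarded systems. Every node of the protocol tree then carries an unnormalized vector. Since the output is pure, the vector at the leaf $k$ has the form $\psi_Q\otimes\chi_k$. Let $J_k$ be the unnormalized vector of squared Schmidt coefficients of $\chi_k$.

At any node, the marginal of the party who does not act is the sum of that party's marginals at the children. The two marginals of a vector have the same non-zero spectrum. Induction from the leaves therefore gives, as in \cite{DH},
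\begin{equation}\label{horn}
\operatorname{diag}(P)=\sum_kA_k,\qquad A_k\ge0\text{ with non-zero spectrum }Q\otimes J_k .
\end{equation}
For $\alpha\ge1$ the Schatten norms satisfy
\[
K^{1/\alpha-1}\sum_k\|A_k\|_\alpha\le\Big(\sum_k\|A_k\|_\alpha^\alpha\Big)^{1/\alpha}\le\Big\|\sum_kA_k\Big\|_\alpha\le\sum_k\|A_k\|_\alpha ,
\]
and all three inequalities reverse for $0<\alpha\le1$. The last two follow from the standard majorizations $\bigoplus_k\operatorname{spec}A_k\preceq\operatorname{spec}\sum_kA_k\preceq\sum_k\operatorname{spec}^\downarrow A_k$ \cite{MOA}. Put $D=F_P-F_Q$ and $G(\alpha)=\alpha\log\sum_k\|J_k\|_\alpha$. Dividing by $\|Q\|_\alpha$ and taking logarithms, we get for all $\alpha>0$
\[
D(\alpha)-(1-\alpha)_+\log K\le G(\alpha)\le D(\alpha)+(\alpha-1)_+\log K .
\]
Apply \eqref{holder} to each $J_k$ and H\"older's inequality to the sum over $k$. This gives $G(\beta)\le\lambda G(\alpha)+\mu G(\gamma)$. Inserting the lower bound at $\beta$ and the upper bounds at $\alpha$ and $\gamma$ proves the claim.
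\end{proof}

\section{A sufficient condition for conversion with few messages}

Couplings of Schmidt coefficients were used to build protocols in \cite{CH}, and Li \cite{Li} obtained couplings with sparse rows from majorization. We need the rows and the columns to be sparse at once.

\begin{definition}
$P$ is \emph{$(a,b)$-linked} to $Q$ if there is a joint distribution $\pi(i,j)$ with marginals $P(i)$ and $Q(j)$ that has at most $a$ non-zero entries in each row and at most $b$ in each column.
\end{definition}

If $P$ is $(a,b)$-linked to $Q$ by $\pi$, and $Q$ is $(a',b')$-linked to $T$ by $\pi'$, then $\sum_{j\in\supp Q}\pi(i,j)\pi'(j,l)/Q(j)$ shows that $P$ is $(aa',bb')$-linked to $T$.

\begin{lemma}\label{protocol}
If $P$ is $(a,b)$-linked to $Q$, then $P\otimes U_a\conv{a^2b}Q$.
\end{lemma}

\begin{proof}
Label the non-zero entries in each row by $e\le a$ and those in each column by $f\le b$. Controlled on $i$, Alice prepares $\sum_e\sqrt{\pi(e|i)}\ket{ee}$. She teleports one half to Bob, which uses $\psi_{U_a}$ and one of $a^2$ messages. They now share $\psi_\pi$, which after local relabelling reads
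\[
\sum_j\sqrt{Q(j)}\ket{jj}\sum_f\sqrt{\pi(f|j)}\ket{ff}.
\]
Alice measures her $f$-register in the Fourier basis and announces the outcome $t$. This leaves Bob's $f$-register in $b^{-1/2}\sum_f\sqrt{\pi(f|j)}\,e^{-2\pi\mathrm{i}tf/b}\ket f$, whose norm does not depend on $j$. Controlled on $j$ and $t$, he rotates it to $b^{-1/2}\ket1$. What remains is $\psi_Q$.
\end{proof}

Let $B_s=\{2^s,\dots,2^{s+1}-1\}$ for $s\ge0$. Let $\bar P$ be obtained by ordering $P$ non-increasingly, padding it with zeros, and averaging it over each block $B_s$.

\begin{lemma}\label{flatten}
$P$ is $(8,8)$-linked to $\bar P$.
\end{lemma}

\begin{proof}
Assume that $P$ is ordered and put $h_s=P(2^s)$. On $B_s$, both $P$ and $\bar P$ take values in $[h_{s+1},h_s]$. In both distributions, cut each atom of $B_s$ into a \emph{spacer} of mass $h_{s+1}$ and a \emph{remainder}. The two remainders in $B_0$ are equal, and we match them.

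For $s\ge1$, consider the $2^{s-1}$ spacers from $B_{s-1}$ together with the $2^s$ remainders from $B_s$. Their total mass is the same for $P$ and for $\bar P$. For each distribution, lay them out as consecutive intervals starting at $0$, in the repeating pattern spacer, remainder, remainder. Couple the two layouts by length of overlap.

Every piece has length at most $h_s$, and the spacers have length exactly $h_s$. A piece that overlapped five pieces of the other layout would strictly contain three consecutive ones. One of these is a spacer, which is impossible. So each piece meets at most four others, and each atom consists of two pieces.
\end{proof}

\begin{proposition}\label{oneshot}
Let $k\ge0$ be an integer and suppose that $Q\otimes U_{2^k}\preceq P\preceq Q$. Let $a$ be the least power of two that is at least $64(k+1)$. Then
\[
P\otimes U_a\conv{K}Q\qquad\text{with }K=a^2\,2^{k+7}.
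\]
\end{proposition}

\begin{proof}
Let $L_P(N)$ be the sum of the $N$ largest entries of $P$. Let $\mathsf t$ and $\mathsf s$ be the block indices of samples from $\bar P$ and $\bar Q$. With $N=2^{s+1}-1$, the hypothesis gives
\[
\Pr(\mathsf t\le s)=L_P(N)\le L_Q(N)=\Pr(\mathsf s\le s)\le L_P(2^kN)\le\Pr(\mathsf t\le s+k).
\]
So the quantile coupling satisfies $\mathsf s\le\mathsf t\le\mathsf s+k$. Given $(\mathsf t,\mathsf s)$, draw $i$ uniformly from $B_{\mathsf t}$ and put $j=\lfloor i/2^{\mathsf t-\mathsf s}\rfloor$, which is uniform on $B_{\mathsf s}$. This couples $\bar P$ with $\bar Q$. Each $i$ has at most $k+1$ partners, and each $j$ has at most $1+2+\dots+2^k<2^{k+1}$. Composing with Lemma \ref{flatten} on both sides, we find that $P$ is $(64(k+1),2^{k+7})$-linked to $Q$. Now apply Lemma \ref{protocol}.
\end{proof}

\section{The rate at limited communication}

We use the following result as a black box.

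\begin{proposition}[Jensen {\cite[Proposition 3.7]{Jensen}}]\label{blackbox}
If $B$ is non-trivial and $H_\alpha(A)>H_\alpha(B)$ for all $\alpha\in[0,\infty]$, then $A^{\otimes N}\preceq B^{\otimes N}$ for all large $N$.
\end{proposition}

To combine it with Proposition \ref{oneshot}, we enlarge the target by a state that is discarded at the end.

\begin{lemma}\label{profile}
Let $r,c\ge0$ and suppose that $r\delta_\tau(Q)\le\delta_\tau(P)+cw_\tau$ for all simple tests. Put $\Delta(\alpha)=H_\alpha(P)-rH_\alpha(Q)$. For every $\epsilon>0$ and all large $\ell$ there is a distribution $J$ with
\[
\Delta(\alpha)-c-\epsilon<\frac1\ell H_\alpha(J)<\Delta(\alpha)+\epsilon\qquad\text{for all }\alpha\in[0,\infty].
\]
\end{lemma}

\begin{proof}
Put $D=F_P-rF_Q$ and
\[
D_-(\alpha)=D(\alpha)-c(1-\alpha)_+,\qquad D_+(\alpha)=D(\alpha)+c(\alpha-1)_+ .
\]
The inequality for a test reads $D_-(\beta)\le\lambda D_+(\alpha)+\mu D_+(\gamma)$. For $0<\alpha<\beta<\gamma$, the two kinds of simple test therefore give
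\[
\frac{D_-(\beta)-D_+(\alpha)}{\beta-\alpha}\le\min\left\{\frac{D_+(\gamma)-D_-(\beta)}{\gamma-\beta},\ \frac{D_-(\beta)}{\beta}\right\}.
\]
Fix $\beta$. Consider the line through $(\beta,D_-(\beta))$ whose slope is the supremum of the left side over $\alpha$, and write it as $\alpha\mapsto s_\beta-\alpha x_\beta$. By the displayed inequality it lies nowhere above $D_+$ on $[0,\infty)$, and $s_\beta\ge0$.

Choose $0=\beta_0<\beta_1<\dots<\beta_g<\beta_{g+1}=\infty$, all different from $1$, such that $\Delta$ varies by less than $\epsilon/2$ on each $[\beta_i,\beta_{i+1}]$. Put $\mathcal B=\{1,\beta_1,\dots,\beta_g\}$ and $G(\alpha)=\max_{\beta\in\mathcal B}(s_\beta-\alpha x_\beta)$. Then $G\le D_+$ everywhere and $G\ge D_-$ on $\mathcal B$. In particular $G(1)=0$.

Let $J$ be the normalization of the vector that has $\lceil2^{\ell s_\beta}\rceil$ entries equal to $2^{-\ell x_\beta}$ for each $\beta\in\mathcal B$. Since $s_\beta\ge0$, rounding changes each count by a factor of at most two. So as $\ell\to\infty$,
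\[
\frac1\ell H_\alpha(J)\to h(\alpha):=\frac{G(\alpha)}{1-\alpha}\qquad(\alpha\ne1),
\]
including at $\alpha=\infty$, where $h(\infty)=\min_{\mathcal B}x_\beta$. The bounds on $G$ say that $h(\beta_i)\le\Delta(\beta_i)$ for $i\le g$ and that $h(\beta_i)\ge\Delta(\beta_i)-c$ for $i\ge1$. For $\alpha\in[\beta_i,\beta_{i+1}]$ we have $H_{\beta_{i+1}}(J)\le H_\alpha(J)\le H_{\beta_i}(J)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $P$ and $Q$ be finitely supported, with $Q$ non-trivial. For every $c\ge0$,
\[
R_c(P,Q)=\inf_\tau\frac{\delta_\tau(P)+cw_\tau}{\delta_\tau(Q)} .
\]
The infimum is the same over all tests and over simple tests.
\end{theorem}

\begin{proof}
By Proposition \ref{converse} and additivity, $R_c$ is at most the infimum over all tests. Let $R'$ be the infimum over simple tests. It remains to show $R_c\ge R'$, so assume $R'>0$. The test with $\alpha=1$, $\lambda=2$, $\mu=0$ has weight $0$ and defect $H_2$, so $P$ is non-trivial.

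Take $0<r'<r<R'$ with $r$ rational, and a rational $\epsilon>0$. Take $\ell$ large, with $\ell r$ and $\ell\epsilon$ integers, and let $J$ be given by Lemma \ref{profile}. Put
\[
A=P^{\otimes\ell}\otimes U_2^{\otimes\ell\epsilon},\qquad B=Q^{\otimes\ell r}\otimes J,\qquad k=\lceil\ell(c+2\epsilon)\rceil\le\ell(c+3\epsilon).
\]
Then $H_\alpha(B)<H_\alpha(A)<H_\alpha(B)+k$ on $[0,\infty]$. Two applications of Proposition \ref{blackbox} give, for all large $N$,
\[
B^{\otimes N}\otimes U_{2^{kN}}\preceq A^{\otimes N}\preceq B^{\otimes N}.
\]
By Proposition \ref{oneshot}, $kN+O(\log N)$ bits suffice to convert $A^{\otimes N}$ and $O(\log N)$ further ebits into $B^{\otimes N}$. We then discard the copies of $J$.

For large $N$ this uses at most $2\epsilon\ell N$ ebits, which we make from additional copies of $P$ by \eqref{ebit}. Altogether, $\ell N(1+2\epsilon n_0)$ copies of $P$ yield $\ell Nr$ copies of $Q$ with at most $\ell N(c+4\epsilon+2\epsilon\log K_0)$ bits. For small $\epsilon$ we have $r/(1+2\epsilon n_0)>r'$. Hence for all large $n$ we obtain $\lfloor nr'\rfloor$ copies from $n$ copies with at most $n(c+4\epsilon+2\epsilon\log K_0)$ bits. Letting $\epsilon$ tend to zero slowly with $n$ shows $R_c\ge r'$.
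\end{proof}

\begin{remark}
The tests with $\mu=0$ and $\lambda=1/\alpha>1$ have weight zero and defect $(\lambda-1)H_\alpha$. Those with $\mu=0$ and $\alpha=1$ have weight zero and defect $(\lambda-1)H_\lambda$. These give $R_c\le R$. Conversely, if $r=R$ and $c\ge\max_\alpha\Delta(\alpha)$, then $D_-\le0\le D_+$, so every test is passed and $R_c=R$. Thus \eqref{jensen} is the flat part of the curve $c\mapsto R_c$.

Since defects are additive, Proposition \ref{converse} also holds in the presence of a pure catalyst that is returned exactly. Such catalysts therefore do not change $R_c$.
\end{remark}

\begin{corollary}\label{corzero}
$R_0(P,Q)$ is given by \eqref{zero}.
\end{corollary}

\begin{proof}
For $c=0$, the simple tests say that $D=F_P-rF_Q$ is convex on $(0,\infty)$ and that $D(\alpha)/\alpha$ is non-increasing, that is, $D-\alpha D'\ge0$. If $D$ is convex, then $D-\alpha D'$ is non-increasing, and its limit at infinity is $\log m_P-r\log m_Q$.
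\end{proof}

With free communication, ebits can be extracted exactly at rate $H_\infty(P)$ \cite{MK}. With vanishing error, extraction needs no communication \cite{HW}. The monotones $H_\alpha-H_\beta$ of \cite{HW} vanish on ebits, so they impose no cost in the exact case either. The true cost is nevertheless linear.

\begin{corollary}\label{concentration}
Let $p$ be the largest entry of $P$. Then
\[
R_c(P,U_2)=\inf_{\alpha\ge1}\Big[\log\sum_i\big(P(i)/p\big)^\alpha+c(\alpha-1)\Big].
\]
This equals $H_\infty(P)$ if and only if $c\ge H_1(P)-H_\infty(P)$.
\end{corollary}

\begin{proof}
The function $\phi(\alpha)=\log\sum_i(P(i)/p)^\alpha$ is non-negative, convex and non-increasing. Only simple tests with $\mu=0$ and $\lambda>1$ contribute. For these,
\[
\frac{\delta_\tau(P)+cw_\tau}{\delta_\tau(U_2)}=\frac{\lambda\phi(\alpha)-\phi(\lambda\alpha)+cw_\tau}{\lambda-1}\ge\phi(\alpha)+c(\alpha-1)_+,
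\]
with equality in the limit $\lambda\to\infty$. Values $\alpha<1$ are no better than $\alpha=1$. The last claim follows from convexity, because $\phi(1)=H_\infty(P)$ and $\phi'(1)=H_\infty(P)-H_1(P)$.
\end{proof}

\begin{corollary}\label{quantum}
If $qn+o(n)$ qubits may be exchanged as well, the optimal exact rate is
\[
\inf_\tau\frac{\delta_\tau(P)+cw_\tau+q(2w_\tau+\lambda+\mu-1)}{\delta_\tau(Q)} .
\]
\end{corollary}

\begin{proof}
Teleportation replaces a qubit by an ebit and two bits, so Proposition \ref{converse} gives the upper bound.

For the lower bound we may take $q$ to be an integer, after approximating it from above by rationals and grouping copies. Run the proof of Theorem \ref{main} for the source $P\otimes U_2^{\otimes q}$ and the budget $c+2q$, making the $2\epsilon\ell N$ auxiliary ebits by sending qubits. The resulting protocol borrows $q\ell N$ ebits, and its Fourier message in Lemma \ref{protocol} has at least $2q\ell N$ bits.

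Every value of that message has the same amplitude and leaves the same vector after Bob's correction. So if $2q\ell N$ of its bits are copied to Bob coherently instead of being measured, they end up as $2q\ell N$ ebits. Coherent superdense coding \cite{Harrow} performs this copy with $q\ell N$ qubits and another $q\ell N$ borrowed ebits. All borrowed ebits are thus returned. We keep $N$ fixed and reuse them on successive blocks, so creating them once costs $o(n)$ qubits. Finally let $\epsilon\to0$.
\end{proof}

\section{Bounded communication}\label{secbounded}

Theorem \ref{main} achieves rates below $R_0$ with $o(n)$ bits. To reach $O(1)$ bits, we must match $P^{\otimes n}$ with $Q^{\otimes n}\otimes J_n$ up to a constant number of ebits. We do this by exponential tilting and the Berry--Esseen theorem, in the manner of Bahadur and Rao \cite{BR}. Logarithms are natural from now on, which does not affect \eqref{zero}. Constants never depend on $n$ or $\alpha$.

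For a distribution $T$, let $X=-\log T(i)$ be its surprisal. Let $\E_\alpha$ be expectation under the tilted distribution $T_\alpha(i)\propto T(i)^\alpha$ on $\supp T$. Under $T_\alpha$, the surprisal has mean $-F_T'(\alpha)$ and variance $F_T''(\alpha)$. Its third absolute central moment is at most its range times its variance, so $|F_T'''|=O(F_T'')$ for fixed $T$.

Fix a non-uniform $P$ and put
\[
x(\alpha)=-nF_P'(\alpha),\qquad v(\alpha)=nF_P''(\alpha).
\]
On $[0,\infty)$, the function $F_P''$ is within constant factors of $e^{-g\alpha}$, where $g$ is the gap between the two largest distinct values of $\log P$. Hence
\begin{equation}\label{top}
x(\alpha)-nH_\infty(P)=\int_\alpha^\infty v=O(v(\alpha)).
\end{equation}

\begin{definition}
A sequence of distributions $(T_n)$ \emph{shadows} $P$ if there is a constant $C\ge1$ such that the following hold for all large $n$ and all $\alpha\ge0$ with $v(\alpha)\ge C$:
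\begin{enumerate}
\item[(i)] $H_\infty(T_n)\ge nH_\infty(P)-C$;
\item[(ii)] $|F_{T_n}(\alpha)-nF_P(\alpha)|\le C|1-\alpha|+C/\sqrt{v(\alpha)}$;
\item[(iii)] under $(T_n)_\alpha$, the distribution function of the surprisal is uniformly within $C/\sqrt{v(\alpha)}$ of that of $\mathcal N(x(\alpha),v(\alpha))$.
\end{enumerate}
\end{definition}

By the Berry--Esseen theorem, $(P^{\otimes n})$ shadows $P$.

\begin{lemma}\label{compare}
If $(T_n)$ and $(T_n')$ both shadow $P$, there is an integer $j$ such that $T_n'\otimes U_{2^j}\preceq T_n$ for all large $n$.
\end{lemma}

\begin{proof}
Drop the index $n$. Let $X,X'$ be the surprisals, and let $C$ be valid for both sequences. We first find a constant $b$ with
\begin{equation}\label{shift}
\Pr(X'>y-b)\ge\Pr(X>y+b)\qquad\text{for all }y\le x(0).
\end{equation}
Put $b_1=42C$. Suppose that $y\le nH_\infty(P)$, or that $y=x(\alpha)$ with $v(\alpha)<b_1^2$. Then \eqref{top} and (i) make the left side equal to $1$ once $b$ is large enough. So let $y=x(\alpha)$ with $\alpha\ge0$ and $v=v(\alpha)\ge b_1^2$, and put $t=1-\alpha$.

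Suppose that $t\ge0$. Define
\[
f(u)=e^{-tu}1_{u>0},\qquad \hat f(u)=f(u+2C)+1_{-b_1<u\le-2C}.
\]
Then $\hat f(u)\le e^{-t(u+2C)}1_{u>-b_1}$. Change of measure and (ii) give
\begin{align*}
\Pr(X>y)&=e^{F_T(\alpha)-ty}\,\E_\alpha f(X-y),\\
\Pr(X'>y-b_1)&\ge e^{F_T(\alpha)-ty}\big(\E_\alpha\hat f(X'-y)-2C/\sqrt v\big).
\end{align*}
Both $f$ and $\hat f$ are unimodal with values in $[0,1]$. By (iii), replacing $X-y$ or $X'-y$ by $Z\sim\mathcal N(0,v)$ changes each expectation by at most $2C/\sqrt v$. The density of $Z$ is at most $1/(2\sqrt v)$ everywhere and at least $1/(5\sqrt v)$ on $[-b_1,0]$. Therefore
\[
\E\hat f(Z)\ge\E f(Z)-\frac{2C}{\sqrt v}+\frac{b_1-2C}{5\sqrt v}=\E f(Z)+\frac{6C}{\sqrt v}.
\]
This gain covers the three errors, so $\Pr(X'>y-b_1)\ge\Pr(X>y)$.

If $t<0$, the same argument with $|t|$, applied to $y-X'$ and $y-X$ with the roles of $T$ and $T'$ exchanged, gives $\Pr(X<y+b_1)\ge\Pr(X'<y)$. In both cases \eqref{shift} holds for $b\ge b_1$.

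Next, in the spirit of \cite{MPST}, consider the non-increasing function
\[
\Phi_T(y)=\sum_i\min\{T(i),e^{-y}\}=\int_{-\infty}^ye^{z-y}\Pr(X>z)\,dz .
\]
The Hardy--Littlewood--P\'olya criterion \cite{MOA} says that $T'\otimes U_L\preceq T$ if and only if $\Phi_{T'}(y-\log L)\ge\Phi_T(y)$ for all $y$. By \eqref{shift}, we have $\Phi_{T'}(y-2b)\ge\Phi_T(y)$ for $y\le x(0)$.

For larger $y$ we use $\alpha=0$. By (ii), the supports of $T$ and $T'$ have the same size up to a constant factor. By (iii), at least a third of the non-zero entries of $T'$ are at least $e^{-x(0)}$. So there is a constant $b'\ge0$ such that for $y\ge x(0)$
\[
\Phi_T(y+b')\le e^{-y-b'}|\supp T|\le\tfrac13e^{-y}|\supp T'|\le\Phi_{T'}(y).
\]
Monotonicity covers the interval between $x(0)$ and $x(0)+b'$. We conclude that $\Phi_{T'}(y-2b-b')\ge\Phi_T(y)$ for all $y$.
\end{proof}

\begin{lemma}\label{junk}
If $P$ is non-uniform and $R_0(P,Q)>1$, there are distributions $J_n$ such that $(Q^{\otimes n}\otimes J_n)$ shadows $P$.
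\end{lemma}

\begin{proof}
Put $G=F_P-F_Q$. By Corollary \ref{corzero}, $m_P\ge m_Q$ and $(1-1/R_0)F_P''\le G''\le F_P''$ on $[0,\infty)$. Hence there are $\epsilon,\kappa>0$ such that $G''>0$ and $|G'''|\le\kappa G''$ on $[-\epsilon,\infty)$. Put
\[
\xi(\alpha)=-nG'(\alpha),\qquad\omega(\alpha)=nG''(\alpha),\qquad\xi_\infty=n\big(H_\infty(P)-H_\infty(Q)\big).
\]
For $\alpha\ge0$, $\omega$ is within constant factors of $v$, and $\omega=O(n)$. The map $\xi$ is a decreasing bijection from $[-\epsilon,\infty)$ onto $I=(\xi_\infty,\xi(-\epsilon)]$. Define $S$ and $W$ on $I$ by
\[
S(\xi(\alpha))=nG(\alpha)+\alpha\xi(\alpha),\qquad W(\xi(\alpha))=\omega(\alpha).
\]
Then $S'(\xi(\alpha))=\alpha$, $S''=-1/W$ and $|W'|\le\kappa$. At the left end of $I$ we have $W\to0$ and $S\to n\log(m_P/m_Q)\ge0$. Since $S$ increases strictly up to $\xi(0)$, we have $G(0)>0$. After shrinking $\epsilon$, the value $S(\xi(-\epsilon))$ is a positive multiple of $n$.

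Let $\tilde J$ be the vector that has, for each integer $j\in I$,
\[
N_j=\left\lfloor\frac{e^{S(j)}}{\sqrt{2\pi\omega(1)}}\right\rfloor=(1-\rho_j)\frac{e^{S(j)}}{\sqrt{2\pi\omega(1)}}
\]
entries equal to $e^{-j}$. Put $N_j=0$ for other $j$. We will take $J_n$ to be the normalization of $\tilde J$.

\emph{Rounding.} We claim that $\sum_j\rho_j=O(1)$. Write $z=\xi_\infty+3\kappa$ as $\xi(\alpha)$; for large $n$ we have $\alpha\ge0$. Then $\omega(0)e^{-\kappa\alpha}\le W(z)\le3\kappa^2$, so $\kappa\alpha\ge\log n-O(1)$. Concavity of $S$ gives $S(z)\ge3\kappa\alpha\ge3\log n-O(1)$, and then the same lower bound on all of $[z,\xi(-\epsilon)]$. The $O(n)$ integers in that interval thus have $\rho_j=O(n^{-5/2})$. The $O(1)$ remaining ones have $\rho_j\le1$.

\emph{Gaussian approximation.} Fix $\alpha\ge0$ with $\omega=\omega(\alpha)\ge1$, and write $\xi=\xi(\alpha)$. Put
\[
\Lambda(u)=nG(\alpha)+\alpha(\xi+u)-S(\xi+u)
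\]
when $\xi+u\in I$, and $\Lambda(u)=\infty$ otherwise. This function is convex, with $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(u)=1/W(\xi+u)$.

There is a constant $\theta\in(0,1/(2\kappa)]$ such that $\xi+u\in I$ whenever $|u|\le\theta\omega$. Indeed, $\xi-\xi_\infty\ge\omega/\kappa$, and $\xi(-\epsilon)-\xi(0)$ is a positive multiple of $n$. For such $u$, the bound $|W(\xi+u)-\omega|\le\kappa|u|\le\omega/2$ gives
\[
\Lambda(u)\ge\frac{u^2}{3\omega},\qquad\Big|\Lambda(u)-\frac{u^2}{2\omega}\Big|\le\frac{\kappa|u|^3}{\omega^2}.
\]
Hence $|e^{-\Lambda(u)}-e^{-u^2/(2\omega)}|\le\kappa|u|^3\omega^{-2}e^{-u^2/(3\omega)}$ in this range. For $|u|>\theta\omega$, convexity shows that both exponentials are at most $e^{-\theta|u|/3}$. These bounds have sum $O(1)$ over $u\in\mathbb Z-\xi$. Together with the rounding estimate and $\Lambda\ge0$, this yields
\[
\sum_{j\in\mathbb Z}\Big|\sqrt{2\pi\omega(1)}\,e^{-nG(\alpha)}N_je^{-\alpha j}-e^{-(j-\xi)^2/(2\omega)}\Big|=O(1).
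\]
The sum of the Gaussian term over any half-line differs from its integral by $O(1)$. So once $\omega$ exceeds a suitable constant,
\begin{equation}\label{partition}
\sum_jN_je^{-\alpha j}=e^{nG(\alpha)}\sqrt{\omega(\alpha)/\omega(1)}\,\big(1+O(\omega^{-1/2})\big),
\end{equation}
and the law on $\mathbb Z$ proportional to $N_je^{-\alpha j}$ is within $O(\omega^{-1/2})$ of $\mathcal N(\xi,\omega)$ in the sense of (iii).

\emph{Conclusion.} By \eqref{partition} at $\alpha=1$, the total mass of $\tilde J$ is $1+O(n^{-1/2})$. Normalizing therefore shifts all surprisals by $O(n^{-1/2})$. Property (i) follows, since $j>\xi_\infty$ on $I$. Property (ii) follows from \eqref{partition} and $|\log(\omega(\alpha)/\omega(1))|\le\kappa|1-\alpha|$.

For (iii), the tilted surprisal of $Q^{\otimes n}\otimes J_n$ is a sum of $n+1$ independent terms. Replace the term from $J_n$ by an $\mathcal N(\xi,\omega)$ variable, at a cost of $O(\omega^{-1/2})$. The distribution function of that variable has third derivative $O(\omega^{-3/2})$. Now replace the other $n$ terms, one at a time, by Gaussians of the same mean and variance. By Taylor's theorem the total cost is $O(nF_Q''(\alpha)\,\omega^{-3/2})=O(v^{-1/2})$. The resulting law is $\mathcal N(x(\alpha),v(\alpha))$.
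\end{proof}

\begin{theorem}\label{bounded}
Let $P$ and $Q$ be finitely supported, with $Q$ non-trivial.
\begin{enumerate}
\item[(a)] If $0<r<R_0(P,Q)$, there is a constant $K$ such that $P^{\otimes n}\conv{K}Q^{\otimes\lfloor nr\rfloor}$ for all large $n$.
\item[(b)] If $r>R_0(P,Q)$, there is $\eta>0$ such that, for all large $n$, every such conversion needs $K\ge e^{\eta n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (b), take a test with $r\delta_\tau(Q)>\delta_\tau(P)$ and apply Proposition \ref{converse}.

For (a), choose a rational number between $r$ and $R_0$ and group the copies of $P$ and of $Q$ accordingly. We may then assume $r<1<R_0(P,Q)$. We claim that there are $J_n$ and a constant $j$ such that $T=P^{\otimes n}$ and $T'=Q^{\otimes n}\otimes J_n$ satisfy, for all large $n$,
\[
T'\otimes U_{2^{2j}}\preceq T\otimes U_{2^j}\preceq T'.
\]
For non-uniform $P$, this follows from Lemma \ref{junk} and from Lemma \ref{compare} applied in both directions. If $P$ is uniform, then \eqref{zero} forces $Q$ to be uniform with $m_Q<m_P$. In that case we take $j=1$ and $J_n$ uniform on $\lceil(m_P/m_Q)^n\rceil$ points.

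By Proposition \ref{oneshot} with $k=2j$, a bounded number of bits converts $P^{\otimes n}$ and a bounded number of ebits into $T'$, and hence into $Q^{\otimes n}$. By \eqref{ebit}, the ebits can be made from a bounded number of spare copies of $P$ with a bounded number of bits. Since $r<1$, these copies are available for large $n$.
\end{proof}

\begin{remark}
The bounded communication cannot in general be removed. Let $P\propto(1,e^{-a})$ and $Q\propto(1,e^{-b})$ with $a,b>0$. Then $F_P''(\alpha)=a^2/(4\cosh^2(a\alpha/2))$, so
\[
R_0(P,Q)=\begin{cases}(a/b)^2&\text{if }a\le b,\\ 0&\text{if }a>b.\end{cases}
\]
For $a<b$, a fixed number of bits therefore converts at any rate below $(a/b)^2$. With no communication, not even one copy of $Q$ can be obtained from any number of copies of $P$. Indeed, \eqref{horn} with $K=1$ would give $P^{\otimes n}=Q\otimes J$ up to ordering. The entire function $1+e^{-az}$ would then vanish at the zero $z=\mathrm{i}\pi/b$ of $1+e^{-bz}$, and it does not.

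We do not determine the cost at the threshold $r=R_0$ itself, or the lower-order terms of the cost above it.
\end{remark}

\end{document}
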